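\documentclass[11pt]{article}

\usepackage{times,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pb}{{\sc Subdivision}}
\newcommand{\crn}{\operatorname{cr}}
\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\title{Finding a subdivision of a non-planar or $3$-connected digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a fixed digraph $F$, the problem $F$-\pb\ asks whether an input digraph contains a subdivision of $F$.
It has been conjectured that this problem is always polynomial-time solvable or NP-complete, and that it is NP-complete whenever $F$ is non-planar.
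We prove the second conjecture except when the non-planarity of $F$ is confined to subcubic parts attached by at most three arcs.
In particular, it holds whenever the underlying graph of $F$ contains a subdivision of $K_5$.
We prove the first conjecture for all $3$-connected digraphs that have a big vertex and no non-trivial $3$-edge-cut: the problem is polynomial-time solvable for five of them and NP-complete for all the others.
It is also NP-complete for every $3$-connected digraph with $n$ vertices and more than $(3n+1)/2$ arcs.
\end{abstract}

\section{Introduction}

Our digraphs have neither loops nor parallel arcs. When parallel arcs may occur, we speak of {\it multidigraphs}.
A digraph is called planar or $3$-connected when its underlying simple graph is.

An {\it $F$-subdivision} is obtained from a digraph $F$ by turning its arcs into internally disjoint directed paths.
Each fixed digraph $F$ gives a decision problem.

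\medskip

\noindent {\sc $F$-Subdivision}\\
\underline{Input}: A digraph $D$.\\
\underline{Question}: Is some subdigraph of $D$ an $F$-subdivision?

\medskip

We call $F$ {\it tractable} if this problem can be solved in polynomial time, and {\it intractable} if it is NP-complete.
The systematic study of the problem began with Bang-Jensen, Havet and Maia~\cite{BHM}, whose paper contains the following two conjectures.

\begin{conjecture}[\cite{BHM}]\label{conj:dichotomy}
Every digraph is tractable or intractable.
\end{conjecture}

\begin{conjecture}[\cite{BHM}]\label{conj:nonplanar}
Every non-planar digraph is intractable.
\end{conjecture}

When the images of the vertices of $F$ are prescribed, the complexity is known for every $F$, by work of Fortune, Hopcroft and Wyllie~\cite{FHW}.
When they are not, a hardness proof must keep the subdivision from appearing in an unintended place, and the usual means for this is the degrees.
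A vertex is {\it big} if its indegree or its outdegree is at least $3$, or if both equal $2$. Otherwise it is {\it small}.
The general hardness criterion of~\cite{BHM} requires two arcs between big vertices such that exchanging their heads changes the way the big vertices are joined.
It says nothing if, for instance, the big vertices are pairwise non-adjacent.

Havet, Maia and Mohar~\cite{HMM} studied the digraphs of order $4$ and left only five of them open, up to reversing all arcs.
One of their main results is that the wheel $W_3$ is tractable, where $W_k$ consists of a directed $k$-cycle and a vertex dominating all of it.
By~\cite{BHM}, the transitive tournament $TT_4$ is tractable too, whereas $W_k$ is intractable for $k\geq 4$.
In another direction, the Directed Grid Theorem~\cite{KK} implies that $F$ is tractable if it has no big vertices and a cylindrical grid contains an $F$-subdivision (see~\cite{HMM}).
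Not every planar digraph can be found in such a grid~\cite{BCMNS}.

\medskip

This paper gives hardness criteria that apply to digraphs of any order.
A {\it piece} of $F$ is a non-empty set $X$ of small vertices such that at most three arcs have exactly one end in $X$.
We say that $F$ is {\it flat} if its small vertices can be partitioned into pieces so that, once each piece is shrunk to a vertex, the result can be drawn without crossings in a closed disc with all big vertices of $F$ on the boundary.

\begin{theorem}\label{thm:flat}
Every digraph that is not flat is intractable.
\end{theorem}

This proves Conjecture~\ref{conj:nonplanar} for one of the two Kuratowski graphs, and for the other unless it is hidden in a piece.

\begin{corollary}\label{cor:kuratowski}
A digraph is intractable if its underlying graph contains a subdivision of $K_5$, or a subdivision of $K_{3,3}$ no five of whose branch vertices lie in a common piece.
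\end{corollary}

For $3$-connected digraphs we can say much more, also in the planar case.
A piece is {\it mixed} if some arc enters it and some arc leaves it.
In a $3$-connected digraph with a big vertex, the maximal mixed pieces partition the small vertices (Lemma~\ref{lem:pieces}).
Shrinking them gives the {\it core} of the digraph.
Let $M$ be the digraph with vertices $s,t,u,v,w$ and arcs
\[
st,\quad su,\quad sv,\quad sw,\quad vu,\quad vw,\quad ut,\quad wt .
\]
It is an orientation of the undirected wheel with four spokes.
We write $\overline{F}$ for the {\it converse} of $F$, in which all arcs are reversed, and we set
$\mathcal{T}=\{TT_4,\, W_3,\, \overline{W_3},\, M,\, \overline{M}\}$.

\begin{theorem}\label{thm:main}
The five digraphs of $\mathcal{T}$ are tractable.
Every $3$-connected digraph that has a big vertex and whose core is not in $\mathcal{T}$ is intractable.
\end{theorem}

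\begin{corollary}\label{cor:main}
Let $F$ be a $3$-connected digraph of order $n$.
\begin{itemize}
\item[(i)] If $F$ has at least three big vertices, or more than $(3n+1)/2$ arcs, then $F$ is intractable.
\item[(ii)] Suppose that $F$ has a big vertex and that every edge-cut of size $3$ has a single vertex on one side. Then $F$ is tractable if it belongs to $\mathcal{T}$, and intractable otherwise.
\end{itemize}
\end{corollary}

Every $3$-connected digraph has at least $3n/2$ arcs, and $M$ has exactly $(3n+1)/2$.
So the bound in (i) is best possible unless $\mathrm{P}=\mathrm{NP}$.

Our last criterion needs no connectivity assumption.
It was known that two big vertices on a directed $2$-cycle make a digraph intractable~\cite{BHM,HMM}.
The next theorem shows, in particular, that two big vertices in the same strong component are enough.

\begin{theorem}\label{thm:row}
Let $a,z,c$ be big vertices of a digraph $F$, with $z\notin\{a,c\}$ and possibly $a=c$.
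If $z$ is reachable from $a$ and $c$ is reachable from $z$, then $F$ is intractable.
\end{theorem}

These results do not decide the two conjectures in full.
They say nothing about digraphs without big vertices.
Among the other $3$-connected digraphs, they leave open those that arise from a member of $\mathcal{T}$ by expanding small vertices into larger pieces.

\medskip

The reductions of~\cite{BHM,HMM} place one instance of the $2$-linkage problem on two arcs of $F$.
In Section~\ref{sec:hard}, we place there a long chain of copies of the instance, which the two arcs traverse in opposite directions.
If the instance is negative, then an $F$-subdivision can connect the two ends of the chain by one path at most.
So either $F$ is intractable, or $F$ can be recovered after a certain local operation, which we call a switch.
Switching two arcs that cross in a drawing removes the crossing, and this gives Theorem~\ref{thm:flat}.
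A variant of the chain gives Theorem~\ref{thm:row}.
In Section~\ref{sec:cores}, we show that no core outside $\mathcal{T}$ can be recovered after every switch.
Section~\ref{sec:M} contains an algorithm for $M$-\pb, and Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}.

\section{Definitions and notation}

Undefined terms are as in~\cite{BG}.
A {\it dipath} is a directed path.
A {\it cycle} of a multidigraph is a cycle of its underlying multigraph. It need not be directed, and two arcs with the same ends form a cycle of length $2$.
A {\it triangle} is a cycle of length $3$.
A cycle is {\it small} if all its vertices are small.

The set of big vertices of $F$ is denoted by $B(F)$. It contains all vertices of degree at least $4$.
A small vertex of degree $3$ is either a {\it fork}, with indegree $1$ and outdegree $2$, or a {\it join}, with indegree $2$ and outdegree $1$.
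In an $F$-subdivision, the vertices that correspond to vertices of $F$ are called {\it original}.

For a set $X$ of vertices, $d(X)$ is the number of arcs with exactly one end in $X$.
To {\it shrink} $X$ is to delete the arcs inside $X$ and to identify its vertices, keeping any parallel arcs that arise.
If $\mathcal{P}$ is a family of disjoint vertex sets, then $F/\mathcal{P}$ is obtained from $F$ by shrinking each of them.
To {\it suppress} a vertex $v$ whose only arcs are $uv$ and $vw$ is to delete $v$ and to add an arc $uw$.

Let $ab$ and $cd$ be distinct arcs of a multidigraph.
A {\it switch} on these arcs is a multidigraph obtained by deleting them, adding two new vertices $\ell$ and $r$ with the arcs
\[
a\ell,\quad \ell d,\quad cr,\quad rb,
\]
and adding one of the arcs $\ell r$ and $r\ell$, called the {\it link}.
Thus there are two switches on any two arcs. In each, one of the new vertices is a fork and the other is a join.

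\section{Intractable digraphs}\label{sec:hard}

As $F$-\pb\ is in NP, only hardness has to be proved.
All our reductions start from the following problem.

\medskip

\noindent {\sc Restricted $2$-Linkage}\\
\underline{Input}: A digraph $D$ whose vertices are all small, and four distinct vertices: sources $x_1,x_2$ and sinks $y_1,y_2$.\\
\underline{Question}: Does $D$ contain an $(x_1,y_1)$-dipath and an $(x_2,y_2)$-dipath that are disjoint?

\begin{theorem}[Bang-Jensen, Havet and Maia~\cite{BHM}, building on~\cite{FHW}]\label{thm:linkage}
{\sc Restricted $2$-Linkage} is NP-complete.
\end{theorem}

\subsection{Chains of instances}

Let $e=ab$ and $e'=cd$ be distinct arcs of a digraph $F$, and let $D$ be an instance of {\sc Restricted $2$-Linkage}.
Take $q=|V(F)|+3$ disjoint copies $D^1,\dots,D^q$ of $D$, and denote the terminals of $D^i$ by $x_1^i,x_2^i,y_1^i,y_2^i$.
The digraph $F[e,e';D]$ consists of $F\setminus\{e,e'\}$, these copies, and the arcs
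\[
ax_1^1,\quad y_1^ix_1^{i+1},\quad y_1^qb
\qquad\mbox{and}\qquad
cx_2^q,\quad y_2^{i+1}x_2^{i},\quad y_2^1d
\qquad (1\leq i<q).
\]
It can be built in polynomial time, and it contains an $F$-subdivision if $D$ is a positive instance.
So $F$ is intractable if, for some choice of $e$ and $e'$, it contains no $F$-subdivision whenever $D$ is negative.

\begin{lemma}\label{lem:chain}
Let $D$ be a negative instance and let $S$ be an $F$-subdivision in $F[e,e';D]$.
\begin{itemize}
\item[(i)] $B(S)=B(F)$, and $S$ contains every arc of $F[e,e';D]$ incident to $B(F)$.
\item[(ii)] The set $V(S)\setminus V(F)$ is the union of two disjoint, possibly empty, sets $L$ and $R$ such that shrinking $L$ to $\ell$ and $R$ to $r$ turns $S$ into a subdigraph of a switch of $F$ on $e$ and $e'$.
\end{itemize}
\end{lemma}

\begin{proof}
Each source $x_j^i$ receives one entering arc and each sink $y_j^i$ one leaving arc, so all vertices of the copies remain small.
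The vertices of $F$ keep their in- and outdegrees.
Since $S$ has as many big vertices as $F$, with the same degree sum, (i) follows.

Choose $i$ with $1<i<q$ such that $D^i$ contains no original vertex of $S$.
Then $S\cap D^i$ is a union of at most two disjoint dipaths from $\{x_1^i,x_2^i\}$ to $\{y_1^i,y_2^i\}$.
If there are two, then they go from $x_1^i$ to $y_2^i$ and from $x_2^i$ to $y_1^i$, because $D$ is negative.

Let $R$ consist of the vertices of $S$ in $D^{i+1},\dots,D^q$ and those of the $(x_2^i,y_1^i)$-dipath of $S\cap D^i$, if there is one.
Let $L$ consist of the other vertices of $S$ in the copies.
If $S\cap D^i$ is a single $(x_1^i,y_1^i)$-dipath or a single $(x_2^i,y_2^i)$-dipath, then exactly one arc of $S$ joins $L$ and $R$.
In all other cases there is no such arc.
The only arcs that can join $L$ and $V(F)$ are $ax_1^1$ and $y_2^1d$, and the only ones that can join $R$ and $V(F)$ are $cx_2^q$ and $y_1^qb$.
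This gives (ii).
\end{proof}

\subsection{Digraphs that are not flat}

Consider all partitions $\mathcal{P}$ of the small vertices of $F$ into pieces (the partition into singletons is one), and all drawings of $F/\mathcal{P}$ in a closed disc with $B(F)$ on the boundary.
As usual, arcs pass through no vertices, and meet only at their ends or in finitely many transversal double points, the crossings.
Let $\crn(F)$ be the least number of crossings over all these choices.
So $F$ is flat if and only if $\crn(F)=0$.

\begin{lemma}\label{lem:cr}
If $S$ is a subdivision of $F$, then $\crn(F)\leq \crn(S)$.
\end{lemma}

\begin{proof}
By induction, we may assume that $S$ arises from $F$ by replacing one arc $uw$ by a dipath $uvw$.
Take an optimal partition and drawing for $S$, and remove $v$ from its piece $X$.
If $X$ contains $u$ or $w$, then the shrunk multidigraph does not change.

Otherwise $uv$ and $vw$ are two of the at most three arcs at the vertex representing $X$.
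Draw $uw$ along their two curves, or erase these curves if $u$ and $w$ lie in the same piece.
If $X\neq\{v\}$, the vertex representing $X\setminus\{v\}$ has at most one arc left, so it can be moved off the new curve without creating a crossing.
In all cases, the non-empty classes are pieces of $F$.
\end{proof}

The operation on drawings in the next proof is the oriented smoothing of a crossing, familiar from Seifert's construction in knot theory.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Suppose that $\crn(F)\geq 1$, and take an optimal partition $\mathcal{P}$ and an optimal drawing of $F/\mathcal{P}$.
By optimality no arc crosses itself, so two distinct arcs $e=ab$ and $e'=cd$ cross.
Around the crossing, the strand coming from $a$ is next to the strand going to $d$, and the strand coming from $c$ is next to the strand going to $b$.
Erase the crossing, join the first two strands at a new vertex $\ell$ and the last two at a new vertex $r$, and draw a short curve between $\ell$ and $r$.
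This shows that both switches of $F/\mathcal{P}$ on $e$ and $e'$ can be drawn in the disc with $B(F)$ on the boundary and with $\crn(F)-1$ crossings.

Regard $e$ and $e'$ as arcs of $F$.
Suppose that $F[e,e';D]$ contains an $F$-subdivision $S$ for some negative instance $D$, and let $L$ and $R$ be given by Lemma~\ref{lem:chain}.
Let $\mathcal{Q}$ consist of the non-empty sets among $L$, $R$ and $X\cap V(S)$ for $X\in\mathcal{P}$.
As $B(S)=B(F)$, this is a partition of the small vertices of $S$.
Moreover $S/\mathcal{Q}$ is contained in a switch of $F/\mathcal{P}$ on $e$ and $e'$.
Hence the members of $\mathcal{Q}$ are pieces of $S$, and $\crn(S)\leq\crn(F)-1$.
This contradicts Lemma~\ref{lem:cr}, so $F$ is intractable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kuratowski}]
Let $J$ be the given subdivision in the underlying graph of $F$, and let $\mathcal{P}$ be any partition of the small vertices into pieces.
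We show that $F/\mathcal{P}$ is non-planar. Let $X\in\mathcal{P}$.

If $J$ subdivides $K_5$, then its branch vertices are big, and $X$ contains none of them.
If $J$ subdivides $K_{3,3}$, then $X$ contains at most one branch vertex. Indeed, five or six are excluded by assumption, and at least four edges of $K_{3,3}$ leave any set of two, three or four vertices.
So each component of $J[X\cap V(J)]$ is left by at least two edges of $J$.
As $d(X)\leq 3$, there is at most one such component.
Therefore, after the members of $\mathcal{P}$ are shrunk, $J$ is still a subdivision of $K_5$ or $K_{3,3}$.
Thus $F$ is not flat.
\end{proof}

\subsection{Three big vertices in a row}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
Let $D$ be an instance of {\sc Restricted $2$-Linkage}.
Picture $D$ as a square with $x_1$, $y_1$, $x_2$, $y_2$ on its west, east, north and south sides respectively.
An {\it array} is a rectangular arrangement of copies of $D$, with an arc from $y_1$ in each copy to $x_1$ in its eastern neighbour, and an arc from $y_2$ in each copy to $x_2$ in its southern neighbour.
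So the rows run from west to east and the columns from north to south.

\begin{claim}\label{claim:array}
If $D$ is negative, then in an array every dipath from the start of a row to the end of a row meets every dipath from the start of a column to the end of a column.
\end{claim}

\begin{subproof}
Suppose that two such dipaths are disjoint. Together they pass through each copy at most twice.
If they do so twice, then one passage goes from west to south and the other from north to east.
These two passages can be drawn as disjoint curves in the square.
We obtain two disjoint curves in a rectangle, joining its two pairs of opposite sides, which is impossible.
\end{subproof}

Let $q=|V(F)|+1$.
For each big vertex $z$ of $F$ that is neither a source nor a sink, take $q$ arrays $A_z^1,\dots,A_z^q$, each with a row for every arc leaving $z$ and a column for every arc entering $z$.
Reroute every arc leaving $z$ so that it begins by traversing its rows in $A_z^1,\dots,A_z^q$, in this order.
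Reroute every arc entering $z$ so that it ends by traversing its columns in $A_z^q,\dots,A_z^1$.
(An arc may thus traverse first the arrays of its tail and then those of its head.)
The resulting digraph $G$ has the same big vertices as $F$, and it contains an $F$-subdivision if $D$ is positive.

Suppose that $D$ is negative and that $G$ contains an $F$-subdivision $S$.
By the hypothesis on $F$, there are a big vertex $z$ of $S$, a dipath $P$ in $S$ from $z$ to another big vertex, and a dipath $Q$ in $S$ from another big vertex to $z$.
This $z$ is a big vertex of $F$ that is neither a source nor a sink.
One of its arrays $A_z^k$ contains no original vertex of $S$, so the components of $S\cap A_z^k$ are disjoint dipaths.

Let $U$ consist of $z$ and the vertices of $A_z^1,\dots,A_z^{k-1}$.
The arcs leaving $U$ are those entering the rows of $A_z^k$, and the arcs entering $U$ are those leaving its columns.
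After leaving $U$ for the last time, $P$ crosses $A_z^k$ from west to east.
Before entering $U$ for the first time, $Q$ crosses $A_z^k$ from north to south.
These passages are distinct components of $S\cap A_z^k$, contrary to Claim~\ref{claim:array}.
\end{proof}

\section{Cores of $3$-connected digraphs}\label{sec:cores}

The aim of this section is to prove the hardness part of Theorem~\ref{thm:main} for oriented graphs, that is, for digraphs without $2$-cycles.

\subsection{Reduction to stable digraphs}

In a $3$-connected digraph, $d(X)\geq 3$ for every non-empty proper subset $X$ of the vertices.
In particular, each small vertex is a fork or a join, and forms a mixed piece by itself.

\begin{lemma}\label{lem:pieces}
In a $3$-connected digraph with a big vertex, every piece has odd size, and any two pieces are disjoint or nested.
\end{lemma}

\begin{proof}
A piece $X$ is a proper subset, so $d(X)=3$. Then $3|X|-3$ is twice the number of arcs inside $X$, and $|X|$ is odd.

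Suppose that two pieces $X$ and $Y$ meet and are not nested. Their union misses the big vertices.
The standard inequalities
\[
d(X\cap Y)+d(X\cup Y)\leq d(X)+d(Y),\qquad d(X\setminus Y)+d(Y\setminus X)\leq d(X)+d(Y)
\]
then show that $X\cap Y$ and $X\setminus Y$ are pieces.
Both have odd size, so $|X|$ is even, a contradiction.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $G$ be a $3$-connected oriented graph and let $X\subset V(G)$ satisfy $d(X)=3$ and $|V(G)\setminus X|\geq 2$.
Then shrinking $X$ gives a $3$-connected oriented graph.
\end{lemma}

\begin{proof}
We may assume that $|X|\geq 2$.
Any set $Y$ of two vertices has $d(Y)\geq 4$, so both $X$ and its complement have at least three vertices.
By Menger's Theorem, the three arcs between them are disjoint.
Hence the shrunk digraph is an oriented graph of order at least $4$.

Let $x$ be the new vertex, and suppose that a set $T$ of at most two vertices separates the shrunk digraph.
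Then $x\in T$, for otherwise $T$ would separate $G$.
Some component left by $T$ contains at most one neighbour of $x$.
In $G$, this component is cut off from the other ones by $T\setminus\{x\}$ and at most one vertex of $X$, a contradiction.
\end{proof}

We call a digraph {\it reduced} if it is a $3$-connected oriented graph with a big vertex, and each of its mixed pieces is a single vertex.
The complement of a mixed piece cannot be a single big vertex, since a big vertex of degree $3$ is a source or a sink.
So by Lemma~\ref{lem:shrink}, shrinking disjoint mixed pieces of a $3$-connected oriented graph with a big vertex gives another such graph.
In particular, its core is reduced.

An arc $f$ of a switch $H$ is {\it removable} if its tail is a fork and its head is a join.
In this case, $H\ominus f$ is obtained by deleting $f$ and suppressing its two ends.
A reduced digraph $K$ is {\it stable} if, for any two distinct arcs of $K$, some switch $H$ on these arcs has a removable arc $f$ such that $H\ominus f$ is isomorphic to $K$.
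The converse of a stable digraph is stable.

\begin{lemma}\label{lem:stable}
Let $F$ be a $3$-connected oriented graph with a big vertex. If its core $K$ is not stable, then $F$ is intractable.
\end{lemma}

\begin{proof}
Let $e,e'$ be two arcs of $K$ for which the stability condition fails, and regard them as arcs of $F$.
Suppose that $F[e,e';D]$ contains an $F$-subdivision $S$ for some negative instance $D$.
Let $F'$ be the copy of $F$ on the original vertices of $S$.

Let the {\it regions} be the maximal mixed pieces of $F$ and the sets $L,R$ of Lemma~\ref{lem:chain}.
Shrinking the part of $S$ in each region gives a subdigraph $H'$ of a switch $H$ of $K$ on $e$ and $e'$.
Each region $Z$ corresponds to a fork or a join $z$ of $H$.

If $Z$ contains no original vertex, then either $z\notin V(H')$, or $z$ has indegree and outdegree $1$ in $H'$.
Otherwise, let $X_Z$ be the set of original vertices in $Z$. They are small, and at least three arcs of $F'$ have exactly one end in $X_Z$.
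The dipaths of $S$ replacing these arcs are arc-disjoint, and each uses one of the three arcs at $z$.
So there are exactly three such dipaths, each uses exactly one arc at $z$, and no other dipath uses one.
It follows that $X_Z$ is a mixed piece of $F'$.

Consequently $H'$ is a subdivision of the digraph $F''$ obtained from $F'$ by shrinking the sets $X_Z$.
This is a $3$-connected oriented graph whose core is isomorphic to $K$.
If $K$ has $p$ small vertices, then $H$ has $p+2$. As pieces have odd size, $F''$ has $p$ or $p+2$.

\medskip

\noindent\underline{Case 1}: $F''$ has $p$ small vertices.
Then $F''$ is isomorphic to $K$.
All vertices of $H$ except two small ones, $u$ and $v$, have all their arcs in $H'$.
So every arc of $H$ missing from $H'$ joins $u$ and $v$.
Each of $u$ and $v$ misses one arc or three, and no two vertices of $H$ are joined by three arcs.
Hence exactly one arc $f$ is missing, and its ends have indegree and outdegree $1$ in $H'$.
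Thus $f$ is removable and $H\ominus f=F''$.

\medskip

\noindent\underline{Case 2}: $F''$ has $p+2$ small vertices.
Then $F''=H'=H$, and its core is obtained by shrinking a single mixed piece of size $3$.
This piece spans a triangle, and it contains both a fork and a join because it is mixed.
If the triangle is directed, then one of its arcs goes from a fork to a join.
If it is transitive, then so does the arc from its first vertex to its last.
For this removable arc $f$, forming $H\ominus f$ amounts to shrinking the triangle.

\medskip

In both cases $H\ominus f$ is isomorphic to $K$, contrary to the choice of $e$ and $e'$.
\end{proof}

\subsection{Stable digraphs}

\begin{theorem}\label{thm:stable}
Every stable digraph belongs to $\mathcal{T}$.
\end{theorem}

Throughout this subsection, when we switch two arcs of a stable digraph $K$, we denote by $H$ and $f$ the switch and the arc provided by stability, and we put $K'=H\ominus f$.
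Since $K'$ is isomorphic to $K$, whatever has been proved about $K$ holds for $K'$.
Both ends of $f$ are small.
A cycle of $H$ not containing $f$ gives a cycle of $K'$, which is shorter by the number of ends of $f$ lying on it.
As $K'$ is an oriented graph, we obtain the following property.
\begin{itemize}
\item[$(*)$] Every cycle of length $2$ in $H$ contains $f$, and so does every triangle of $H$ that contains an end of $f$.
\end{itemize}

\begin{lemma}\label{lem:source}
In a stable digraph, every big vertex is a source or a sink.
\end{lemma}

\begin{proof}
If a big vertex $z$ has arcs $zb$ and $cz$, switch them.
Then $z\ell$ and $\ell z$ form a cycle of length $2$ that does not contain $f$, contrary to $(*)$.
\end{proof}

\begin{lemma}\label{lem:triangle}
A stable digraph with a small cycle has a small triangle.
\end{lemma}

\begin{proof}
Suppose that the shortest small cycles have length $g\geq 4$, and let $C$ be one of them.
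If two disjoint arcs of $C$ point the same way around $C$, switch them.
Then $H$ has two disjoint small cycles of length less than $g$, one through $\ell$ and one through $r$.
One of them does not contain $f$, and it gives a small cycle of length less than $g$ in $K'$, a contradiction.

So no shortest small cycle has two such arcs.
Among any three arcs of $C$, two are disjoint. Hence $g=4$, and $C$ consists of two dipaths of length $2$ from a fork $u$ to a join $v$.
Switch the arc entering $u$ and the arc leaving $v$; they are distinct because $C$ has no chord.
In $H$, the cycle $C$ and the dipath $vru$ form a subdigraph $\Theta$ with three cycles of length $4$, two of which are directed.

If $f$ has no end in $\Theta$, then $K'$ has a small directed $4$-cycle, which we have just excluded.
If $f$ is an arc of $\Theta$, then the cycle of $\Theta$ not containing $f$ passes through $u$ and $v$, one of which is an end of $f$.
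If $f$ has an end in $\Theta$ but is not an arc of $\Theta$, take any cycle of $\Theta$ through this end.
In the last two cases, $K'$ has a small cycle of length less than $4$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:forest}
A stable digraph $K$ without small cycles is $TT_4$, $M$ or $\overline{M}$.
\end{lemma}

\begin{proof}
The small vertices induce a forest, whose components we call the {\it trees} of $K$.
A {\it port} is an arc between a small vertex and a big one. It is {\it entering} or {\it leaving} as seen from its small end.
The {\it type} of a small vertex is the pair formed by its numbers of entering and leaving ports.
A {\it leaf} is a small vertex with exactly two ports.

We first describe a special switch, which acts on a tree as a nearest neighbour interchange.
Let $u$ and $v$ be adjacent small vertices, let $\alpha,\beta$ be the other arcs at $u$, and let $\gamma,\delta$ be the other arcs at $v$.
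Two of these four arcs are {\it opposite} if one enters $\{u,v\}$ and the other leaves it.
There are two ways to pair them anew, $(\alpha\gamma\,|\,\beta\delta)$ and $(\alpha\delta\,|\,\beta\gamma)$.
Such a pairing is {\it allowed} if at least one of its pairs consists of opposite arcs.
Since $u$ and $v$ are small, the four arcs do not all enter and do not all leave.
So a pairing fails to be allowed only if the arcs of one pair enter and those of the other leave.
Thus at least one of the two pairings is allowed, and both are if $\alpha$ and $\beta$ enter.

\begin{claim}\label{claim:rotate}
Given an allowed pairing, reattach the arcs of one pair to $u$ and those of the other to $v$.
For a suitable direction of the arc between $u$ and $v$, both vertices are small and the result is isomorphic to $K$.
In particular, the types of $u$ and $v$ are unchanged, up to exchanging them.
\end{claim}

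\begin{subproof}
Say the pairing is $(\alpha\gamma\,|\,\beta\delta)$, with $\alpha$ and $\gamma$ opposite. Switch $\alpha$ and $\gamma$.
Their outer ends are now joined to $\ell$, and $u,v,r$ span a small triangle.
As $K'$ has no small cycle, $f$ lies on this triangle.
So in $K'$ the triangle has become a single vertex, incident to $\beta$, $\delta$ and the link.
The last assertion holds because all other small vertices keep their types.
\end{subproof}

\begin{claim}\label{claim:leaf}
Let $u$ be a leaf with ports $\alpha,\beta$, and let $v$ be its small neighbour. Then $v$ has a port.
If $v$ has exactly one port $\delta$ and its remaining arc is $\gamma$, then one of the following holds:
\begin{itemize}
\item[(a)] $\alpha$, $\beta$ and $\delta$ are all entering or all leaving;
\item[(b)] $\alpha$ and $\beta$ are opposite, and $\gamma$ and $\delta$ are opposite.
\end{itemize}
\end{claim}

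\begin{subproof}
We use Claim~\ref{claim:rotate} three times.
If $v$ had no port, an allowed pairing would give one port to each of $u$ and $v$, changing the types.

Now let $v$ have exactly one port.
If $\alpha$ and $\beta$ have the same direction, an allowed pairing puts $\delta$ together with one of them. The type of the leaf is preserved, so (a) holds.
Otherwise we may assume that $\alpha$ has the direction of $\delta$ and that $\beta$ is opposite to both.
The pairing $(\alpha\delta\,|\,\beta\gamma)$ would change the type of the leaf, so it is not allowed.
Hence $\gamma$ has the direction of $\beta$, and (b) holds.
\end{subproof}

\begin{claim}\label{claim:three}
Every tree has at most three vertices.
\end{claim}

\begin{subproof}
Suppose that a tree has at least four vertices. Let $u$ be one of its leaves and $v$ the small neighbour of $u$.
By Claim~\ref{claim:leaf}, $v$ has exactly one port $\delta$. Its other small neighbour $w$ is not a leaf.

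Apply Claim~\ref{claim:rotate} to $v$ and $w$.
In any allowed pairing, the arc between $u$ and $v$ must be paired with a port, because the neighbour of the leaf $u$ must still have a port afterwards.
Hence $w$ has exactly one port $\varepsilon$, and the pairing that puts $\delta$ with $\varepsilon$ is not allowed.
We record the first of these facts, which holds for every leaf of such a tree:
\begin{itemize}
\item[$(\dagger)$] the vertex at distance $2$ from the leaf in its tree has a port.
\end{itemize}

Let $x$ be the small neighbour of $w$ other than $v$.
Passing to the converse if necessary, we may assume that $\delta$ enters.
Then $\varepsilon$ enters as well, and $vu$ and $wx$ are arcs.
As $u$ is small, its ports do not both enter. So alternative (b) of Claim~\ref{claim:leaf} holds for $u$, and $vw$ is an arc.

Now $vw$ and $\varepsilon$ both enter $w$, so both pairings at $w$ and $x$ are allowed.
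By $(\dagger)$, applied to the two resulting digraphs, both pair $vw$ with a port. Hence $x$ is a leaf.
Alternative (b) fails for $x$, because $vw$ and $\varepsilon$ are not opposite.
So (a) holds, and both ports of $x$ enter. Then $x$ has indegree $3$, a contradiction.
\end{subproof}

We can now list the possible trees, apart from single vertices.
\begin{itemize}
\item A tree may consist of one arc $uv$. Then $u$ is a fork or $v$ is a join. Indeed, otherwise both ports of $u$ enter and both ports of $v$ leave, and an allowed pairing changes the types.
\item A tree may be a path on $u,v,w$. Up to converse, the port of $v$ enters, and by symmetry $vu$ is an arc. Then (a) fails for $u$, so (b) holds and $vw$ is an arc. In the same way, (b) holds for $w$. So $v$ is a fork, and each of $u$ and $w$ has one entering and one leaving port.
\end{itemize}
Every tree thus has at most five ports, and between one and three in each direction.

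\begin{claim}\label{claim:one}
There is at most one tree.
\end{claim}

\begin{subproof}
Let $T$ be a largest tree and suppose that $T'$ is another tree. Let $p\geq p'$ be their orders.
By the list above, and passing to the converse if necessary, $T$ has a fork $v$ whose entering arc is a port and which is an end of every arc of $T$.
Switch this port and a leaving port $cd$ of $T'$.
In $H$, the vertices of $T$ and $T'$ together with $\ell$ and $r$ span a tree of order $p+p'+2$. It contains the arcs $cr$ and $rv$, and $\ell$ is one of its leaves.

The trees of $K'$ have the same orders as those of $K$.
So $f$ lies in this tree and splits it into parts of orders $p+1$ and $p'+1$.
But the link, and every arc of $T$, cuts off a single vertex.
The arc $cr$, and every arc of $T'$, cuts off at most $p'$ vertices.
The remaining arc $rv$ is not removable, because $v$ is a fork. This is a contradiction.
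\end{subproof}

\begin{claim}\label{claim:big}
There are at most three big vertices.
\end{claim}

\begin{subproof}
Suppose that there are at least four. By Lemma~\ref{lem:source}, they induce a bipartite graph.
If this graph is a union of disjoint stars, then at least three of its vertices have degree at most $1$ in it.
Each of them is incident to at least two ports, whereas $K$ has at most five ports.
So the graph contains a path of length $3$, with arcs $zt'$, $zt$ and $z't$.

Switch $zt'$ and $z't$. Then $z,\ell,t$ span a triangle, so $f$ is not the link, by $(*)$.
Hence $\{\ell,r\}$ is the only tree of $K'$.
By isomorphism, $K$ has exactly two small vertices $u$ and $v$, its four ports go to four distinct big vertices, and it has arcs $z_0u$, $ut_0$ and $z_0t_0$ with $z_0$ and $t_0$ big.

As $z_0$ and $t_0$ have degree at least $3$, there are further arcs $z_0t_1$ and $z_1t_0$ between big vertices. Switch them.
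As before, $f$ is not the link, so it joins $u$ and $v$.
The triangle on $z_0,u,t_0$ now contradicts $(*)$.
\end{subproof}

By Lemma~\ref{lem:source}, $K$ has no directed cycle, so it has a source and a sink, and these are big.
By Claim~\ref{claim:big}, and up to converse, $K$ has only one source $s$.
Each sink is then the head of at least two ports. As at most three ports are leaving, there is only one sink $t$.
In turn, $s$ is the tail of at least two ports.
So the tree has at least two ports in each direction: it is an arc from a fork to a join, or it has three vertices.
In both cases, one of $s$ and $t$ is incident to only two ports, so $st$ is an arc.
Thus $K$ is $TT_4$ in the first case, and $M$ or $\overline{M}$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $K$ be stable. By Lemmas~\ref{lem:triangle} and~\ref{lem:forest}, we may assume that $K$ has a small triangle.
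The vertices of a small triangle form a piece, which is not mixed because $K$ is reduced.
So the triangle is directed, and its vertices are all joins or all forks.
By Lemma~\ref{lem:pieces}, the small triangles are pairwise disjoint.

If $K$ has order $4$, then it is $W_3$ or $\overline{W_3}$. Suppose that its order is larger, and let $K^\circ$ be obtained by shrinking the small triangles one after another.
At each step, at least two vertices lie outside the triangle being shrunk, because $K$ has a big vertex and order at least $5$.
So $K^\circ$ is a $3$-connected oriented graph, by Lemma~\ref{lem:shrink}.
The shrunk triangles are big vertices of $K^\circ$. Hence $K^\circ$ is reduced and has no small triangle.

\begin{claim}
$K^\circ$ is stable.
\end{claim}

\begin{subproof}
Take two arcs of $K^\circ$ and switch them in $K$.
The small triangles of $K$ are triangles of $H$ with no removable arc. By $(*)$, they contain no end of $f$.
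So they are small triangles of $K'$, and $K'$ has no others since it has as many as $K$.
Shrinking them in $H$ gives a switch $H^\circ$ of $K^\circ$ such that $H^\circ\ominus f$ is isomorphic to $K^\circ$.
\end{subproof}

By Lemmas~\ref{lem:triangle} and~\ref{lem:forest}, $K^\circ$ is $TT_4$, $M$ or $\overline{M}$.
These have two big vertices, so $K$ has exactly one small triangle.
Up to converse, $K$ is obtained from $TT_4$ or $M$ by expanding the sink into a directed triangle $t_1t_2t_3t_1$.
We label it so that $st_1$ is an arc, where $s$ is the source.
Let $u$ and $w$ be the inneighbours of $t_2$ and $t_3$ outside the triangle. Note that $su$ is an arc.

Switch $t_1t_2$ and $su$, which creates the dipaths $t_1\ell u$ and $srt_2$.
Every directed cycle of $H$ is then one of
\[
t_3t_1\ell\,u\,t_2t_3,\qquad t_3t_1\ell\,r\,t_2t_3,\qquad t_3t_1\ell\,u\,w\,t_3 .
\]
These have length $5$ and no chord, so any of them not containing $f$ contains at most one end of $f$.
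Hence $K'$ has no directed triangle, a contradiction.
\end{proof}

\section{A tractable digraph of order $5$}\label{sec:M}

\begin{theorem}\label{thm:M}
$M$-\pb\ can be solved in $O(m^7(n+m))$ time on digraphs with $n$ vertices and $m$ arcs.
\end{theorem}

\begin{proof}
First subdivide every arc of the input twice, and call the result $D$.
This does not change the answer, as all vertices of $M$ have degree at least $3$.

Let $s$ and $t$ be distinct vertices, $X$ a set of four outneighbours of $s$, and $Y$ a set of three inneighbours of $t$.
In $D'=D-\{s,t\}$, the sets $X$ and $Y$ are disjoint, and consist of sources and of sinks respectively.
Call $x\in X$ {\it spare} if $D'$ has three disjoint dipaths from $X\setminus\{x\}$ to $Y$.

\begin{claim}\label{claim:spare}
$D$ contains an $M$-subdivision if and only if at least three vertices of $X$ are spare for some choice of $s,t,X,Y$.
\end{claim}

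\begin{subproof}
Given an $M$-subdivision, let $s$ and $t$ be its source and its sink, and let $X$ and $Y$ be their neighbours in it.
The three vertices of $X$ on the dipaths replacing $su$, $sv$ and $sw$ are spare.

Conversely, let $X=\{x_1,x_2,x_3,x_4\}$ have at least three spare vertices, among them $x_4$.
Let $P_1,P_2,P_3$ be disjoint dipaths of $D'$, with $P_i$ going from $x_i$ to $y_i\in Y$.
Since a vertex other than $x_4$ is spare, $Y$ is reachable from $x_4$.
So we may assume that $P_1$ is reachable from $x_4$ in $D''=D'-V(P_2\cup P_3)$.

Let $u$ be the first vertex of $P_1$ that lies on every dipath from $\{x_1,x_4\}$ to $y_1$ in $D''$.
It differs from $x_1$ and $x_4$, which are sources and can both reach $y_1$.
By the choice of $u$, no other vertex lies on all dipaths from $\{x_1,x_4\}$ to $u$ in $D''$.
By Menger's Theorem, $D''$ has an $(x_1,u)$-dipath $Q_1$ and an $(x_4,u)$-dipath $Q_4$ that meet only in $u$.
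Let $Z$ be the set of vertices reachable from $\{x_1,x_4\}$ in $D''-u$.
It contains $Q_1-u$ and $Q_4-u$, and it is disjoint from the subpath $P_1'$ of $P_1$ from $u$ to $y_1$.

One of $x_2$ and $x_3$ is spare, so $D'$ has two disjoint dipaths from $\{x_1,x_4\}$ to $Y$. One of them avoids $u$.
Its first vertex $w$ outside $Z$ lies on $P_2\cup P_3$.
Let $v$ be its last vertex on $Q_1\cup Q_4$ before $w$, and let $Q$ be its subpath from $v$ to $w$.
Then $Q_1\cup Q_4\cup P_1'\cup P_2\cup P_3\cup Q$, with the arcs from $s$ to $X$ and from $Y$ to $t$, is an $M$-subdivision with original vertices $s,t,u,v,w$.
\end{subproof}

A choice of $s,t,X,Y$ is determined by seven arcs.
For each choice, the spare vertices are found by four flow computations, each with at most three augmentations.
This takes $O(n+m)$ time per choice.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The digraph $TT_4$ is tractable by~\cite{BHM}, the wheel $W_3$ by~\cite{HMM}, and $M$ by Theorem~\ref{thm:M}.
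Reversing all arcs of the input shows that $\overline{W_3}$ and $\overline{M}$ are tractable too.

Now let $F$ be a $3$-connected digraph with a big vertex, whose core is not in $\mathcal{T}$.

\medskip

\noindent\underline{Case 1}: $F$ has a directed $2$-cycle.
Its two vertices have degree at least $4$, so they are big, and $F$ is intractable by Theorem~\ref{thm:row}.

\medskip

\noindent\underline{Case 2}: $F$ is an oriented graph.
By Theorem~\ref{thm:stable} its core is not stable, so $F$ is intractable by Lemma~\ref{lem:stable}.

\medskip

This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A digraph and its core have the same big vertices with the same degrees, and all their other vertices have degree $3$.
Each member of $\mathcal{T}$ has at most two big vertices, and the sum of $d(v)-3$ over its vertices is at most $1$.
If $F$ has more than $(3n+1)/2$ arcs, then the corresponding sum for $F$ is at least $2$, and in particular $F$ has a big vertex.
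So under either hypothesis of (i), the core of $F$ is not in $\mathcal{T}$, and Theorem~\ref{thm:main} applies.

Under the hypothesis of (ii), the complement of a mixed piece with more than one vertex would be a single vertex.
That vertex would be a fork or a join, and $F$ would have no big vertex.
Hence $F$ is its own core, and (ii) follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
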